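# Retrained Predictions Converge to Dynamic Equilibria in Single-Sink Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Travel time predictions change the traffic on which the next predictor is trained. We prove that this feedback loop converges in Vickrey's queuing model on every network with a single sink, for any number of sources and any bounded, time-varying demand. Agents abandon an edge only if they predict it to lose more than ε, and then spread over the good alternatives. The forecasts need only respect FIFO and stay asymptotically within the range of the observed data. From every initial state, the flows then converge to an ε-approximate dynamic equilibrium, and the forecasts converge to the true queues. If routes are instead updated every δ time units and the predictor has bounded memory, no tolerance is needed. The process reaches a unique self-fulfilling forecast after O(1/δ) days, and the average regret of the resulting flow is O(δ). Both hidden constants are polynomial in the parameters of the network. This also yields a pseudo-polynomial approximation scheme for dynamic equilibria in single-sink networks. With two sinks, both convergence theorems fail on a network with four nodes.

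## 1 Introduction

A navigation service predicts congestion, drivers react to the prediction, and the traffic they produce becomes the next training set. Graf, Harks, Kollias and Markl [9] introduced *dynamic prediction equilibria (DPE)* to model this interplay within Vickrey's queuing model [27]. They showed that a DPE exists for a large class of predictors. Their theory treats the predictor as given, and their experiments train it once, on flows generated by another predictor. This leaves open what happens when the loop is closed. Does repeated retraining settle down, and do the predictions then come true?

The same question underlies the classical full information model. In a dynamic equilibrium, or Nash flow over time [4, 14], every agent anticipates all future queues. The usual justification is that commuters learn them from day to day (see the introductions of [9, 23]). In static assignment, such statements are proved with a convex potential or with monotonicity of the cost operator. In the Vickrey model, route costs are not monotone once routes pass several bottlenecks [21]. To our knowledge, convergence of day-to-day adjustment in the fluid model has been proved only under monotonicity-type assumptions, such as having one bottleneck per route [18, 19].

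### 1.1 Our Contribution

We answer the question for all networks with a single sink. These networks may contain cycles and many sources, and they include the standard single-commodity setting. As in [9], agents choose their next edge at every node.

**Convergence of Retraining.** Our first main result, Theorem 9, concerns the continuous model. Each day, some of the agents on edges with a predicted delay above ε move, and they spread over the edges predicted to be nearly optimal. We show that the flows converge from every initial state to an ε-equilibrium and that the forecasts become correct.

The theorem covers yesterday's queues, running means, exponential smoothing, and any machine-learned FIFO predictor whose output is clipped to the range of recent observations. It tolerates a small persistent prediction error. Step sizes may be constant or decreasing.

**A Polynomial Number of Days.** Our second main result, Theorem 13, concerns the δ-routed DPE of [9], in which routes are recomputed every δ time units. All agents follow predicted shortest paths, without inertia. If the predictor has a memory of $W$ days, the process reaches a fixed point after a number of days proportional to $W|V|/\delta$. This fixed point depends neither on the predictor nor on the initial state.

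Its average regret is at most δ times a polynomial in the network parameters (Theorem 14). For the delay of the worst-off agent, our bound has a factor exponential in $|V|$, as does the bound in [9].

**Computing Approximate Dynamic Equilibria.** The fixed point has only polynomially many breakpoints and can be computed exactly. Hence a flow with average regret at most ε can be found in time polynomial in $1/\varepsilon$, the input length and the numerical parameters of the instance (Theorem 15). We know of no earlier guarantee of this kind for the fluid model on general graphs. The algorithm of [9] needs causal predictors, so it does not apply to dynamic equilibria, and its running time bound is exponential in the time horizon.

**Limits.** The linear dependence on $1/\delta$ is tight. With neither a tolerance nor discrete route updates, retraining can oscillate on two parallel edges. With two sinks, it can oscillate for every δ and every small ε (Section 6).

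### 1.2 Related Work

Kaufman, Smith and Wunderlich [12, 13] proposed iterating between forecasts and routing until a fixed point is reached. Bottom [2] developed this into the theory of consistent route guidance. In machine learning, the phenomenon is called performative prediction, and the basic convergence theorem for retraining assumes that the data react only weakly to the model [24]. We make no such assumption.

Day-to-day route swapping in dynamic models goes back to Smith and Wisten [26] and was analyzed by Mounce [18, 19] and by Mounce and Carey [20]. Our process differs from theirs in that it adjusts splits at nodes and uses an indifference band, an idea due to Mahmassani and Chang [16]. We do not settle the convergence of their band-free processes. Our condition on forecasts is modelled on the adaptive learning of Milgrom and Roberts [17]. For departure time choice, which we do not consider, Bar-Gera, Boyles and Ravner [1] prove instability for a wide class of dynamics.

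The closest results concern atomic agents, and they exploit that these agents can be ordered so that later ones do not affect earlier ones. This idea appears in Kuwahara and Akamatsu [15] and is used algorithmically in [10, 28]. Satsukawa, Wada and Iryo [25] use it to prove almost sure convergence in so-called unidirectional networks when one random agent revises at a time. Cao, Chen, Chen and Wang [3] construct equilibria for a single destination by repeatedly fixing a path that nobody can overtake, breaking ties backwards from the sink. Our *lead path* is a fluid version of their construction. What we add is its use for a continuum of agents who revise simultaneously and rely on learned forecasts, together with the quantitative bounds.

Exact single-commodity equilibria are constructed phase by phase [4, 14], and there can be exponentially many phases [5]. Olver, Sering and Vargas Koch [22, 23] prove that, for one source with constant inflow, equilibrium travel times are unique and approximate equilibria converge to the exact one. These results say what approximate equilibria look like, whereas ours say how they are reached. For adaptive routing based on current queues or on noisy predictions, see [7, 8].

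## 2 The Flow Model

Let $G=(V,E)$ be a directed graph with $n$ nodes and $m$ edges, where parallel edges are allowed. Each edge has a capacity $\nu_e>0$ and a transit time $\tau_e>0$. The sink $t$ is reachable from every node and has no outgoing edges. Agents enter at each node $v\ne t$ at a bounded measurable rate $u_v\ge0$ that vanishes outside $[0,h]$. We put $u_t=0$ and denote the total volume by $U>0$.

An inflow rate $f_e^+$, vanishing at negative times, determines the queue length and the outflow rate by

$$
q_e(\theta)=\max_{0\le\xi\le\theta}\int_\xi^\theta (f_e^+-\nu_e),\qquad
f_e^-(\theta+\tau_e)=\begin{cases}\nu_e&\text{if }q_e(\theta)>0,\\ \min\{f_e^+(\theta),\nu_e\}&\text{otherwise.}\end{cases}\tag{1}
$$

The exit time is $T_e(\theta)=\theta+\tau_e+q_e(\theta)/\nu_e$. We write $F_e^\pm$ for the cumulative flows and use two standard facts (see [4] and [9, Section 2]).

- **(F1)** We have $q_e(\theta)=F_e^+(\theta)-F_e^-(\theta+\tau_e)$ and $F_e^-(T_e(\theta))=F_e^+(\theta)$. The function $T_e$ is continuous and non-decreasing.
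- **(F2)** The inflow on $[0,x]$ determines $T_e$ on $[0,x]$ and the outflow on $[0,T_e(x)]$.

Let $\delta_v^+$ and $\delta_v^-$ be the sets of edges leaving and entering $v$. A *routing* $p$ consists of measurable functions $p_e:[0,\infty)\to[0,1]$ with $\sum_{e\in\delta_v^+}p_e=1$ for all $v\neq t$. Its *flow* is given by (1) and

$$
f_e^+=p_e\,b_v\quad(e\in\delta_v^+),\qquad b_v=u_v+\sum_{e\in\delta_v^-}f_e^-.
$$

This flow exists and is unique, by induction over time steps of length $\tau_{\min}$. Every flow that satisfies conservation at the nodes arises from a routing. We use the constants

$$
B=\max_v\Big(\|u_v\|_\infty+\sum_{e\in\delta_v^-}\nu_e\Big),\qquad \Lambda=\frac B{\nu_{\min}}\ge1,\qquad D=n\Big(\tau_{\max}+\frac U{\nu_{\min}}\Big).
$$

Under any routing, all inflow rates are at most $B$, so every $T_e$ is Λ-Lipschitz. No queue exceeds $U$, so a walk with at most $n$ edges is traversed in time at most $D$.

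**Lemma 1.** *If routings $p^k$ converge pointwise to $p$, then their flows converge in $L^1_{\rm loc}$ and their queues converge locally uniformly.*

*Proof.* Fix an edge. Let $q[y]$ be its queue under the inflow rate $y$, and let $g[y](\theta)$ be its outflow rate at time $\theta+\tau_e$. By (1), both are monotone in $y$. Following Crandall and Tartar [6], we use this and (F1) to obtain

$$
\int_0^x(g[y]-g[z])^+\le\int_0^x\big(g[\max\{y,z\}]-g[z]\big)\le\int_0^x(y-z)^+ .
$$

Thus $g$ is non-expansive in $L^1[0,x]$. If all inflows converge on $[0,x]$, then all outflows converge on $[0,x+\tau_{\min}]$, and so do all inflows by dominated convergence. Induction proves the first claim, and (1) gives the second. ∎

### 2.1 Dynamic Equilibria and Regret

For a walk $P$, let $T_P$ be the composition of the exit times along $P$. The earliest arrival time at the sink is $\ell_v(\theta)=\min_PT_P(\theta)$, taken over simple $v$-$t$-paths. For $e=vw$ put

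$$
Q_e(\theta)=\ell_w(T_e(\theta)),\qquad \Delta_e(\theta)=Q_e(\theta)-\ell_v(\theta)\ge0 .
$$

We call $\Delta_e$ the *delay* of $e$.

**Definition 2.** A flow is an *ε-equilibrium* if $f_e^+(\theta)>0$ implies $\Delta_e(\theta)\le\varepsilon$ for every edge $e$ and almost all θ.

In the language of [9], this is an ε-approximate DPE for the perfect predictor. For $\varepsilon=0$ it is a dynamic equilibrium.

The *regret* of an agent is her arrival time minus the earliest one available at her departure. It equals the sum of the delays along her route. In an ε-equilibrium with $\varepsilon<\tau_{\min}$, every edge she takes lowers $\ell_v(\theta)-\theta$ by at least $\tau_{\min}-\varepsilon$. Her regret is therefore at most $\varepsilon D/(\tau_{\min}-\varepsilon)$.

By (F1) and flow conservation, continuous functions $\varphi_v$ satisfy

$$
\sum_{e=vw}\int f_e^+(\theta)\big(\varphi_w(T_e(\theta))-\varphi_v(\theta)\big)\,d\theta=\int b_t\varphi_t-\sum_v\int u_v\varphi_v,\tag{2}
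$$

provided that they vanish for large θ or that the network eventually empties. In the latter case, the choice $\varphi_v=\ell_v$ shows that

$$
\Gamma(f)=\sum_e\int f_e^+\Delta_e
$$

is the total regret of all agents. We call $\Gamma(f)/U$ the *average regret*.

**Lemma 3.** *Let $f^j$ be $\varepsilon_j$-equilibria with $\varepsilon_j\to0$. Along a subsequence, their queues converge locally uniformly to those of a dynamic equilibrium.*

*Proof.* Pass to a subsequence on which the bounded inflow rates converge weak-\* to rates $f_e^+$. The cumulative inflows then converge locally uniformly. By (1) and (F1), so do the queues, the cumulative outflows and the delays. Hence the limit satisfies flow conservation, and $\int_0^xf_e^+\Delta_e\le\lim_j\varepsilon_jBx=0$ for all $x$. ∎

## 3 Retraining Predictors

The same demand is now routed on days $k=1,2,\dots$. A *run* is a sequence of routings $p^k$, with flows $f^k$, queues $q^k$ and exit times $T^k$, together with forecasts. The value $\hat q^k_e(\theta,\bar\theta)\ge0$ is the queue length at time $\theta\geq0$ as predicted at time $\bar\theta$ of day $k$. It may depend on earlier days and on real-time data.

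As in [9], all forecasts *respect FIFO*, meaning that

$$
\hat T^k_e(\theta,\bar\theta)=\theta+\tau_e+\hat q_e^k(\theta,\bar\theta)/\nu_e
$$

is non-decreasing in θ. The *predicted delay* $\hat\Delta^k_e(\theta)$ is the delay at time θ computed from the exit times $\hat T^k(\cdot,\theta)$. Every node other than $t$ has an outgoing edge with predicted delay zero.

**Definition 4.** The forecasts are *η-adaptive*, for $\eta\ge0$, if for all $e,\theta,\bar\theta$

$$
\liminf_kT_e^k(\theta)-\eta\le\liminf_k\hat T_e^k(\theta,\bar\theta)\le\limsup_k\hat T_e^k(\theta,\bar\theta)\le\limsup_kT_e^k(\theta)+\eta .
$$

They have *memory $W$* if for all $k>W$ and all $e,\theta,\bar\theta$

$$
\min_{k-W\le j<k}T^j_e(\theta)\le\hat T^k_e(\theta,\bar\theta)\le\max_{k-W\le j<k}T^j_e(\theta).
$$

Forecasts with memory $W$ are 0-adaptive. Yesterday's queues have memory 1, and moving averages and moving medians have the length of their window as memory. The mean of all past days and exponential smoothing are 0-adaptive.

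Any predictor that respects FIFO, such as the neural network predictor of [9], acquires memory $W$ if its output is clipped to the interval above. Clipping preserves FIFO, because the median of three non-decreasing functions is non-decreasing.

We next describe how agents react to forecasts. Fix constants $\varepsilon\ge c>0$ and step sizes $\gamma_k\in[0,1]$ with $\sum_k\gamma_k=\infty$.

**Definition 5.** A run is *tolerant* if for every $k\ge2$, every $v\ne t$ and every θ there are fractions $\rho_e\in[0,1]$ and a probability vector $\omega$ on $\delta_v^+$ such that

$$
p_e^k(\theta)=(1-\rho_e)\,p_e^{k-1}(\theta)+\omega_e\sum_{e'\in\delta_v^+}\rho_{e'}\,p_{e'}^{k-1}(\theta)
$$

and the following conditions hold.

- **(R1)** If $\hat\Delta_e^k(\theta)\le\varepsilon$, then $\rho_e=0$.
- **(R2)** If $\hat\Delta_e^k(\theta)>\varepsilon$, then $\omega_e=0$ and $\rho_e\ge\gamma_k\min\{1,\hat\Delta_e^k(\theta)-\varepsilon\}$.
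- **(R3)** If $\hat\Delta_e^k(\theta)\le c$, then $\omega_e\ge c$.

Thus agents stay on acceptable edges, some agents leave the other edges, and every nearly optimal edge receives a share of those who move. For example, they may spread uniformly over the acceptable edges, with $c=\min\{\varepsilon,1/m\}$.

If $\rho_e=1$ on all unacceptable edges, the flow of every day after the first is an ε-approximate DPE. Taking $\rho_e=1/k$ on these edges gives a method of successive averages with an indifference band. When forecasts use only earlier days, these choices define the run explicitly from any $p^1$.

## 4 Convergence of Retraining

### 4.1 Frontiers and Lead Paths

Suppose that the routing at each node $v$ is known up to some time $\alpha_v$. We show that the remaining decisions cannot affect the flow before a certain frontier. One fastest path to the sink runs exactly along this frontier, so these decisions cannot delay it.

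Let $\alpha_v\in[0,\infty)$ for $v\ne t$, and put $\alpha_t=\infty$. Two routings *agree before α* if they coincide on $[0,\alpha_v)$ at every node $v$.

**Definition 6.** The *frontier* of α under a routing with exit times $T$ is the vector λ given by $\lambda_w=\min T_P(\alpha_v)$. The minimum is over all $v\ne t$ and all simple $v$-$w$-paths $P$, including trivial ones.

Since transit times are positive, λ is the unique solution of

$$
\lambda_w=\min\Big\{\alpha_w,\ \min_{e=vw}T_e(\lambda_v)\Big\}\qquad(w\in V).\tag{3}
$$

An edge $e=vw$ is *tight* if $T_e(\lambda_v)=\lambda_w$.

Fix a linear order of the edges and trace a path backwards from $t$ as follows. While the current node $w$ has $\lambda_w<\alpha_w$, go back along the tight edge $e=vw$ for which $(\lambda_v,e)$ is lexicographically smallest. The value of λ strictly decreases in each step, so the procedure stops at a node $v^*\neq t$ with $\lambda_{v^*}=\alpha_{v^*}$. We call the resulting $v^*$-$t$-path $P^*$ the *lead path* and denote its first edge by $e^*$. Note that

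$$
\alpha_{v^*}<\lambda_t\le\min_v\alpha_v+D.\tag{4}
$$

**Lemma 7.** *If $p$ and $p'$ agree before α, then they have the same frontier λ and the same lead path. Moreover, $T_e=T'_e$ on $[0,\lambda_v]$ for every edge $e=vw$.*

*Proof.* Let λ be the frontier under $p$. We show by induction on $j\geq0$ that, for every $e=vw$, the two inflow rates into $e$ agree almost everywhere up to time $\min\{\lambda_v,j\tau_{\min}\}$. The case $j=0$ is trivial.

Assume the claim for $j$. By (F2) and (3), the two outflow rates of each edge $e=vw$ agree up to time

$$
T_e(\min\{\lambda_v,j\tau_{\min}\})\ge\min\{\lambda_w,(j+1)\tau_{\min}\}.
$$

Hence $b_w=b'_w$ up to the time on the right. Since $\lambda_w\le\alpha_w$, the routings at $w$ also agree up to that time, which proves the claim for $j+1$.

By (F2), we now have $T_e=T_e'$ on $[0,\lambda_v]$. So λ also solves (3) for $p'$, with the same tight edges. ∎

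### 4.2 The Convergence Theorem

For a run, define the envelopes $\underline T_e=\liminf_kT_e^k$ and $\overline T_e=\limsup_kT_e^k$. Both are non-decreasing and Λ-Lipschitz. We compose them along walks as before.

**Lemma 8.** *Suppose the forecasts are η-adaptive, and let $\kappa=n\Lambda^n\eta$. For every walk $P$ with at most $n$ edges and all $\theta,\bar\theta$,*

$$
\underline T_P(\theta)-\kappa\le\liminf_k\hat T^k_P(\theta,\bar\theta)\le\limsup_k\hat T_P^k(\theta,\bar\theta)\le\overline T_P(\theta)+\kappa .
$$

*Proof.* Let $x,a\geq0$ and $x_k\ge0$ with $\limsup_k x_k\le x+a$. For $a'>a$ we eventually have $x_k\le x+a'$. FIFO and Definition 4 give

$$
\limsup_k\hat T_e^k(x_k,\bar\theta)\le\overline T_e(x+a')+\eta\le\overline T_e(x)+\Lambda a'+\eta .
$$

Letting $a'\downarrow a$, we see that one more edge turns an error bound $a$ into $\Lambda a+\eta$. After at most $n$ edges, the error is at most κ. The lower bound is symmetric, using the point $\max\{x-a',0\}$. ∎

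**Theorem 9.** *Consider a tolerant run with η-adaptive forecasts, where $\kappa=n\Lambda^n\eta<c/2$. Then the routings converge pointwise, the flows converge in $L^1_{\rm loc}$, and the queues converge locally uniformly. The limit flow is an $(\varepsilon+2\kappa)$-equilibrium. If $\eta=0$, the forecasts converge pointwise to the queues of the limit flow.*

The idea is to let $\alpha_v$ be the first time at which the routing at $v$ fails to converge. Just after $\alpha_{v^*}$, the first edge of the lead path eventually looks nearly optimal on every day. From then on it loses no agents and gains a share of all who move, so the movement there must die out.

*Proof.* For $v\ne t$, let $N_v$ be the set of times θ at which $(p_e^k(\theta))_{e\in\delta^+_v}$ does not converge. Suppose that $N_{v_0}\neq\emptyset$ for some $v_0$, and put

$$
\alpha_v=\min\{\inf N_v,\ \inf N_{v_0}+D+1\}.
$$

Let $\tilde p^k$ be the routing that equals $p^k$ before α and $p^1$ afterwards. These routings converge pointwise to a routing $p^\infty$. Let $T^\infty$, λ and $P^*$ be its exit times, frontier and lead path. By (4), $\alpha_{v^*}<\inf N_{v_0}+D$. Hence $\alpha_{v^*}=\inf N_{v^*}$, and $N_{v^*}$ is non-empty.

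**Step 1: The exit times converge on the frontier.** Let $\tilde T^k$ and $\lambda^k$ be the exit times and the frontier under $\tilde p^k$. By Lemma 1, $\tilde T^k\to T^\infty$ locally uniformly, and therefore $\lambda^k\to\lambda$. For $e=vw$, Lemma 7 gives

$$
T_e^k(\lambda_v^k)=\tilde T^k_e(\lambda_v^k)\longrightarrow T_e^\infty(\lambda_v).
$$

All $T_e^k$ are Λ-Lipschitz, so

$$
\underline T_e(\lambda_v)=\overline T_e(\lambda_v)=T^\infty_e(\lambda_v)\ge\lambda_w,
$$

with equality on the edges of $P^*$. Consequently, $\overline T_{P^*}(\alpha_{v^*})=\lambda_t$, and $\underline T_P(\alpha_{v^*})\ge\lambda_t$ for every $v^*$-$t$-path $P$.

**Step 2: The routings converge.** Choose $\theta\in N_{v^*}$ so close to $\alpha_{v^*}$ that $\Lambda^n(\theta-\alpha_{v^*})+2\kappa<c$. We have

$$
\hat\Delta^k_{e^*}(\theta)\le\hat T^k_{P^*}(\theta,\theta)-\min_P\hat T^k_P(\theta,\theta),
$$

where $P$ ranges over the finitely many simple $v^*$-$t$-paths. Since $\theta\ge\alpha_{v^*}$, Lemma 8 and Step 1 yield

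$$
\limsup_k\hat\Delta^k_{e^*}(\theta)\le\big(\lambda_t+\Lambda^n(\theta-\alpha_{v^*})+\kappa\big)-(\lambda_t-\kappa)<c .
$$

Let $r^k=\sum_e\rho_e\,p_e^{k-1}(\theta)$ be the fraction of agents who move at $(v^*,\theta)$ on day $k$. For all large $k$, (R1) and (R3) give

$$
p^k_{e^*}(\theta)\ge p^{k-1}_{e^*}(\theta)+c\,r^k .
$$

As $p^k_{e^*}\le1$, the series $\sum_kr^k$ converges. Every edge $e\in\delta_{v^*}^+$ satisfies $|p_e^k(\theta)-p_e^{k-1}(\theta)|\le r^k$. So the routing converges at $(v^*,\theta)$, contradicting $\theta\in N_{v^*}$.

Thus all sets $N_v$ are empty, and $p^k$ converges pointwise to a routing $p^*$. By Lemma 1, the flows and queues converge as well.

**Step 3: The limit is an approximate equilibrium.** Both envelopes now equal the exit times of $p^*$. For $\eta=0$, this proves the convergence of the forecasts. In general, Lemma 8 gives

$$
\liminf_k\hat\Delta_e^k(\theta)\ge\Delta_e^*(\theta)-2\kappa,
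$$

where $\Delta^*$ denotes the delays under $p^*$. Suppose that $\Delta_e^*(\theta)>\varepsilon+2\kappa$. Then there is $a\in(0,1]$ with $\hat\Delta_e^k(\theta)\ge\varepsilon+a$ for all large $k$. By (R2), $p_e^k(\theta)\le(1-a\gamma_k)\,p_e^{k-1}(\theta)$ for these $k$. Since $\sum_k\gamma_k=\infty$, we obtain $p^*_e(\theta)=0$. ∎

By Lemma 3, the limits of these runs approach the set of exact dynamic equilibria as $\varepsilon\to0$.

## 5 Finite Convergence and Computation

Theorem 9 gives no rate. We now obtain one for the δ-routed DPE of [9].

### 5.1 Discrete Route Updates

Fix $\delta>0$. A *slot* is a node $v\ne t$ together with an interval $[\bar\theta,\bar\theta+\delta)$, where $\bar\theta\in\{0,\delta,2\delta,\dots\}$. All agents in a slot will use a shortest path computed at time $\bar\theta$. We break ties as Dijkstra's algorithm does when it replaces a predecessor only upon strict improvement.

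**Definition 10.** Let $S_e$ be non-decreasing functions with $S_e(\theta)>\theta$. Let $\mu_w$ be the earliest arrival time at $w$ under $S$ when leaving $v$ at time $\bar\theta$. The *predecessor* of a reachable node $w\neq v$ is the edge $e=v'w$ with $S_e(\mu_{v'})=\mu_w$ for which $(\mu_{v'},e)$ is lexicographically smallest. Following predecessors back from $t$ gives the *Dijkstra path* from $(v,\bar\theta)$.

**Definition 11.** A run is *δ-routed* if, on every day $k$, every slot $(v,[\bar\theta,\bar\theta+\delta))$ sends all its flow into the first edge of the Dijkstra path from $(v,\bar\theta)$ under $\hat T^k(\cdot,\bar\theta)$.

Each day's flow is then a δ-routed DPE. For causal predictors, it is uniquely determined slot by slot.

**Lemma 12.** *Let λ and $P^*$ be the frontier and lead path of α under exit times $T$. Let $S$ be as in Definition 10, with $S_e(\lambda_v)=T_e(\lambda_v)$ for all $e=vw$. Then the Dijkstra path from $(v^*,\alpha_{v^*})$ under $S$ is $P^*$.*

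*Proof.* By monotonicity and (3), we have $\mu_w\ge\lambda_w$ for every reachable node $w$. Equality holds on $P^*$, because its edges are tight.

Let $e=vw$ be an edge of $P^*$, so that $S_e(\mu_v)=\mu_w$. Let $e'=v'w$ be any edge with $S_{e'}(\mu_{v'})=\mu_w$. Then

$$
\lambda_w\le T_{e'}(\lambda_{v'})=S_{e'}(\lambda_{v'})\le S_{e'}(\mu_{v'})=\lambda_w,
$$

so $e'$ is tight. The choice of $e$ in the lead path now gives

$$
(\mu_v,e)=(\lambda_v,e)\le(\lambda_{v'},e')\le(\mu_{v'},e').
$$

Hence $e$ is the predecessor of $w$. ∎

**Theorem 13.** *For every $\delta>0$ there is exactly one routing $p^\delta$ in which every slot follows the Dijkstra path under the routing's own exit times. For every δ-routed run with memory $W$ and every $X>0$,*

$$
p^k=p^\delta\ \text{ on }[0,X)\qquad\text{for all }k>Wn\Big\lceil\frac{X+D}{\delta}\Big\rceil .
$$

*Proof.* We construct $p^\delta$ one slot at a time, starting from $\alpha_v=0$ for all $v\neq t$. Suppose that $p^\delta$ is defined before α. Extend it arbitrarily and take the lead path, which by Lemma 7 does not depend on the extension. Assign the edge $e^*$ to the slot $(v^*,[\alpha_{v^*},\alpha_{v^*}+\delta))$, and increase $\alpha_{v^*}$ by δ.

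As long as $\min_v\alpha_v<X$, the assigned slot starts before $X+D$ by (4). So after at most $n\lceil(X+D)/\delta\rceil$ steps, all $\alpha_v$ are at least $X$. In particular, every slot is eventually assigned. The final routing is a valid extension in every step. Lemma 12, with $S$ its own exit times, therefore shows that it follows its own Dijkstra paths.

Let $\alpha^s$ be the vector after $s$ steps. We claim that $p^k$ and $p^\delta$ agree before $\alpha^s$ for all $k>sW$. This is trivial for $s=0$.

Assume the claim for $s$, and let $k>(s+1)W$. Let λ be the frontier of $\alpha^s$ under the exit times $T^\delta$ of $p^\delta$. The routings of days $k-W,\dots,k-1$ agree with $p^\delta$ before $\alpha^s$. By Lemma 7, we have $T^j_e(\lambda_v)=T_e^\delta(\lambda_v)$ on all these days $j$ and for all $e=vw$. As the forecasts have memory $W$, it follows that

$$
\hat T^k_e(\lambda_v,\bar\theta)=T_e^\delta(\lambda_v)\qquad\text{for all }\bar\theta .
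$$

By Lemma 12, the slot assigned in step $s+1$ uses $e^*$ on day $k$. This proves the claim and the bound on the number of days.

Finally, any routing that follows its own Dijkstra paths forms a constant δ-routed run with memory 1. It must therefore equal $p^\delta$. ∎

The proof is unchanged if different groups of agents use different predictors, as long as each has memory $W$.

### 5.2 Approximation Quality

Let $f^\delta$ be the flow of $p^\delta$, and put

$$
H=2h+7D,\qquad \delta_0=\frac{\tau_{\min}\nu_{\min}}{2nmB},\qquad N=n\Big\lceil\frac{2H}\delta\Big\rceil .
$$

**Theorem 14.** *The flow $f^\delta$ is a $\Lambda^n\delta$-equilibrium. If $\delta\le\delta_0$, then the network is empty at time $H$, and*

$$
\Gamma(f^\delta)\le2mBH\,\delta .
$$

*In that case, every δ-routed run with memory $W$ has $f^k=f^\delta$ for all $k>WN$, and its forecasts are exactly correct for all $k>W(N+1)$.*

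*Proof.* If $e=vw$ is used at a time $\theta\in[j\delta,(j+1)\delta)$, then

$$
Q_e(j\delta)=\ell_v(j\delta)\le\ell_v(\theta)\le Q_e(\theta)\le Q_e((j+1)\delta).
$$

Since $Q_e$ is $\Lambda^n$-Lipschitz, the first claim follows. Moreover, every non-decreasing function ψ satisfies

$$
\int_{j\delta}^{(j+1)\delta}f_e^+\,\big(\psi(Q_e)-\psi(\ell_v)\big)\le B\delta\,\Big(\psi\big(Q_e((j+1)\delta)\big)-\psi\big(Q_e(j\delta)\big)\Big).\tag{5}
$$

The right side telescopes in $j$, which is how we avoid the exponential factor.

*Little flow remains after time $2X$, where $X=h+D$.* Let $\psi(x)=\min\{\max\{x,X\},2X\}-2X$, and apply (2) with $\varphi_v=\psi\circ\ell_v$. The range of ψ has length $X$. So by (5), the left side of (2) is at most $mB\delta X$.

For the right side, note that $\varphi_v=-X$ on $[0,h]$ and that $\varphi_t=\psi$. Let $M(y)=U-\int_0^yb_t$, which for $y\ge h$ is the volume in the network at time $y$. Then the right side of (2) equals

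$$
\int_X^{2X}M(y)\,dy\ge X\,M(2X).
$$

Hence $M(2X)\le mB\delta$. From time $2X$ on, no queue is longer than $mB\delta$.

*The remaining flow moves toward the sink.* Let $d_v\le D$ be the distance from $v$ to $t$ with respect to the transit times. As $\delta\le\delta_0$, the total waiting time along any simple path entered at or after time $2X$ is at most $\tau_{\min}/2$. If a slot starting at $\bar\theta\ge2X$ uses $e=vw$, then

$$
\bar\theta+\tau_e+d_w\le Q_e(\bar\theta)=\ell_v(\bar\theta)\le\bar\theta+d_v+\tau_{\min}/2 .
$$

So $d_v-d_w\ge\tau_e/2$, and traversing $e$ takes at most $\tfrac32\tau_e\le3(d_v-d_w)$.

All flow that enters an edge before time $2X+\delta$ has left it by time $Y=2X+\delta+D$. Induction over the nodes in order of decreasing $d_w$ now shows that no flow reaches $w$ after time $Y+3(D-d_w)$. Since $\delta\le D$, we have $Y+3D\le H$, and the network is empty at time $H$.

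*Conclusion.* Sum (5), with ψ the identity, over all edges and all $j$ with $j\delta<H$. Using $0\le Q_e(\theta)\le\theta+D$, we get

$$
\Gamma(f^\delta)\le mB\delta\,(H+\delta+D)\le2mBH\delta .
$$

For $k>WN$, Theorem 13 shows that $f^k$ agrees with $f^\delta$ up to time $H$. Both flows are empty at that time, so they are equal. After $W$ more days, the lower and upper bounds in Definition 4 coincide, and the forecasts are exact. ∎

### 5.3 Computing Approximate Dynamic Equilibria

**Theorem 15.** *Suppose that the rates $u_v$ are piecewise constant and that all data, including $\delta\le\delta_0$, are rational. Then $f^\delta$ can be computed exactly in time polynomial in the input length and $H/\delta$. In particular, a flow with average regret at most ε can be computed in time polynomial in the input length and in*

$$
\frac{BH}{\tau_{\min}\nu_{\min}}\qquad\text{and}\qquad\frac{BH^2}{\varepsilon U}.
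$$

*Proof.* We carry out the construction in the proof of Theorem 13 until all $\alpha_v\ge H$, which takes at most $N$ steps. In each step, we extend the partial routing by one fixed outgoing edge per node and simulate it up to time $2H$. We then find the lead path by Dijkstra's algorithm. By (4), only times before $H+D\le 2H$ matter.

It remains to show that a routing with one edge per slot can be simulated in polynomial time. We process the jumps of the rate functions in chronological order, so it suffices to bound their number and their encoding length. All rates are taken to be right-continuous step functions.

*A queue does not increase the number of jumps.* Let $g(\theta)=f_e^-(\theta+\tau_e)$. If $(x,y)$ is a maximal interval with a positive queue, then $g=\nu_e$ on $[x,y)$. Outside all such intervals, $g=f_e^+$.

The inflow rate is at most $\nu_e$ just before $x$ and larger than $\nu_e$ just after $x$, so it jumps at $x$. If $y$ is finite, the inflow rate is less than $\nu_e$ just before $y$. It therefore also jumps inside $(x,y)$, where $g$ does not jump. Charge a jump of $g$ at $y$ to this interior jump, and charge every other jump of $g$ to the simultaneous jump of $f_e^+$. This maps the jumps of $g$ injectively to jumps of $f_e^+$ that occur no later.

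*A node does not duplicate jumps.* A jump of $b_v$ inside a slot appears on only one outgoing edge. At the start of a slot, at most two outgoing edges have a jump.

Let $J$ be the total number of jumps of the rates $u_v$. Let $a(x)$ be the total number of jumps of all edge inflow rates up to time $x$. For $x\le2H$, the two observations give

$$
a(x)\le J+2n(2H/\delta+1)+a(x-\tau_{\min}).
$$

Therefore

$$
a(2H)\le\big(J+2n(2H/\delta+1)\big)\big(2H/\tau_{\min}+1\big),
$$

which is polynomial because $\delta\le\tau_{\min}$.

*Encoding length.* Rescale the units of time and volume so that δ, the transit times, the capacities, and the values and jump times of the $u_v$ are integers. The rescaled $B$ has polynomial encoding length. Since flow is never split, all rates are integers in $[0,B]$.

Every event time is an integer, an earlier event time plus a transit time, or the end $y$ of an interval with a positive queue. In the last case, $y$ solves $\int_x^y(f_e^+-\nu_e)=0$. It is thus an integer combination of earlier event times divided by an integer in $[1,B]$. There are at most $a(2H)$ such intervals, so all event times have a common denominator of at most $B^{a(2H)}$.

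The exit times are therefore piecewise linear functions of polynomial encoding length. Each label in Dijkstra's algorithm results from at most $n$ evaluations of them, so it has polynomial encoding length as well.

For the second claim, choose $\delta=\min\{\delta_0,\ \varepsilon U/(2mBH)\}$ and apply Theorem 14. ∎

## 6 Limits of Retraining

In both examples, the forecast is zero on the first day and equals yesterday's queues afterwards.

**Example 16 (number of days).** Join a source to the sink by two edges $e_1<e_2$ with unit capacity and unit transit time. Let the inflow rate be 2 on $[0,2]$.

We claim that on each day $k\le1/\delta$ of the δ-routed run, the first $k$ slots alternate between $e_1$ and $e_2$, and all later slots starting before time 2 use the edge of the $k$-th slot. This holds on day 1. Suppose that it holds on day $k$. At the end of each of the first $k$ slots, the edge just used has a queue of length δ and the other edge has no queue. After that, only the edge of the $k$-th slot has a queue. So the claim holds on day $k+1$.

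On each of these days, an agent departing at $\theta\in[1,2]$ waits at least $\theta-1$ while the other edge has no queue. The average regret is therefore at least $1/4$ for $\lfloor1/\delta\rfloor$ days. Hence the dependence on δ in Theorems 13 and 14 cannot be improved.

If agents instead follow exact predicted shortest paths at every instant, the entire flow changes edges every day, forever. So one cannot drop both the tolerance and the discrete route updates.

**Example 17 (two sinks).** The following ring is in the spirit of Iryo's example of multiple equilibria [11]. Take the cycle

$$
s_1\to t_2\to s_2\to t_1\to s_1
$$

with unit capacities and unit transit times. Add the edges $s_1t_1$ and $s_2t_2$ with transit time 4 and capacity 5. Commodity $i\in\{1,2\}$ travels from $s_i$ to $t_i$ and enters at rate 5 during $[0,1]$. Each commodity has its own routing. It has two simple paths, namely three edges of the cycle or the direct edge.

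On day 1, everybody takes the cycle, because $3<4$. Commodity 2 then builds a queue of length 4 on $s_2t_1$ by time 1. An agent leaving $s_1$ along the cycle at $\theta\in[0,1]$ reaches $s_2$ after time 1, so she arrives at $t_1$ no earlier than time 6. The direct edge would have brought her there by time $\theta+4\le5$. The situation of commodity 2 is symmetric.

On day 2, everybody therefore takes the direct edge. No queues form, and the cycle would have been faster by 1. Day 3 then repeats day 1.

This is the δ-routed run for every $\delta>0$. For every $\varepsilon<1$ it is also a tolerant run, in which all agents on unacceptable edges move. Every agent has regret at least 1 on every day. Thus neither Theorem 9 nor Theorem 13 extends to two sinks. The example does not rule out that particular damped processes converge with several sinks, and we leave this open.

## 7 List of Notations

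| Symbol | Description |
|---|---|
| $p_e,\ f_e^\pm,\ q_e,\ T_e$ | routing, flow rates, queue length and exit time of edge $e$ |
| $u_v,\ b_v,\ U,\ h$ | network inflow, node inflow, total volume, end of the network inflow |
| $\ell_v,\ Q_e,\ \Delta_e$ | earliest arrival time from $v$, earliest arrival time via $e$, delay of $e$ |
| $\hat q^k,\ \hat T^k,\ \hat\Delta^k$ | predicted queues, exit times and delays on day $k$ |
| $\Gamma$ | total regret |
| $B,\ \Lambda,\ D$ | bounds on flow rates, slopes of exit times and path travel times |
| $\lambda,\ P^*,\ v^*,\ e^*$ | frontier, lead path, its first node and its first edge |
| $\varepsilon,\ c,\ \gamma_k$ | parameters of a tolerant run |
| $\eta,\ W,\ \delta$ | prediction error, memory, slot length |
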